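\documentclass[aps,prx,reprint,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ek}{\epsilon_{\rm key}}
\newcommand{\er}{\epsilon_{\rm rob}}

\begin{document}
\title{Near-optimal finite-size signature rate for measurement-device-independent quantum digital signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Quantum digital signatures (QDS) protect documents against forging and repudiation without computational assumptions. In measurement-device-independent QDS (MDI-QDS), a finite run yields little secret key, so the cost of each signature determines the rate. We give a protocol that signs documents of any length $m$ at security level $2^{-\kappa}$ and lets the first recipient verify without contacting anyone. To leading order, a signature uses $\kappa$, $2\kappa$ and $\kappa$ secret bits on the three links, after a single initial expense of $O(\kappa^2\log(m\kappa))$ bits. We prove that all three coefficients are optimal among protocols of this kind built on pairwise keys. With error correction at the Shannon limit and security level $10^{-5}$, the protocol obtains at least 62 times as many signatures as the finite-size analysis of Zhu \textit{et al.} from the same data. For long documents it also uses less key per signature than one-time universal hashing QDS. All results are analytic.
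\end{abstract}

\maketitle

\section{Introduction}

Contracts, payments and software updates depend on digital signatures. A recipient must know who sent a document, and must also know that a third party will later reach the same conclusion. The schemes in everyday use obtain these guarantees from unproven computational assumptions. Quantum digital signatures (QDS), introduced by Gottesman and Chuang \cite{GC}, obtain them against adversaries of unlimited power.

Practical QDS runs on the hardware of quantum key distribution (QKD) \cite{Amiri16}. Its measurement-device-independent version (MDI-QDS) removes all trust in the detectors \cite{Puthoor,Roberts}, but loses much of its rate to statistical fluctuations. Zhu \textit{et al.} \cite{Zhu} reduced this loss with two models, SMB1-PE and SMB2-PE, in which many signatures share one decoy-state estimate. Each signature there still covers one bit and pays for its own sampling fluctuations. Verification is \emph{offline}: the first recipient accepts on his own and may forward the document at any later time.

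Hashing extends QDS to documents of $m$ bits. Write $\kappa=\log_2(1/\epsilon)$, where $\epsilon$ is the security level. The offline schemes of Refs.~\cite{Amiri18,Kiktenko} spend of order $\kappa\log m$ key bits per signature. One-time universal hashing (OTUH) \cite{Yin,Li} needs only two or three times $\kappa+\log_2m$ bits on each of the signer's links, but the recipients must exchange messages before either can accept. OTUH remains the benchmark for three parties. The recent protocol of Ref.~\cite{Grasselli} matches the best earlier three-party performance, and the device-independent protocol of Ref.~\cite{Bian} uses OTUH for its messaging stage.

A related classical literature studies authentication codes with arbitration \cite{Simmons,DY,Johansson,Taylor,OK}. Codes of the linear type can be verified offline and reused at $O(\kappa)$ bits per document. Taylor argued that the key per message of his scheme approaches at worst $4/3$ of the optimum \cite{Taylor}. However, a hash that is linear in its key needs an initial key as long as the document, which can exceed the whole output of an MDI run.

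In this paper we combine offline verification, an initial key logarithmic in $m$, and a cost per signature that is optimal to leading order. To our knowledge, no earlier scheme has all three properties. We first give a protocol with a reusable hash (Theorem~\ref{th:sec}) and describe the known linear code in its terms. The main new results are a hash with a short seed (Theorem~\ref{th:ps}) and a matching bound for each of the three links (Theorem~\ref{th:conv}). Finally, we prove a gain over Ref.~\cite{Zhu} that holds at every distance and data size at which that analysis signs a bit (Theorem~\ref{th:gain}).

\section{Theoretical Models}

\subsection{Protocol procedure}

Alice signs, Bob is the first recipient, and Charlie is the second. At most one of them is dishonest. That party may cooperate with the untrusted relay Eve and controls all channels in the messaging stage. As in Ref.~\cite{Zhu}, the classical channels of the distribution stage are authenticated. Documents addressed first to Charlie use an independent instance with the recipients exchanged. Addition of bit strings is modulo 2, and $|e|$ is the Hamming weight of $e$.

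We use the following standard hash family, a form of the powering construction of Ref.~\cite{AGHP}.

\begin{lemma}\label{lem:poly}
Let $1\le j\le\nu$. Split an $m$-bit string $M$, padded with zeros, into $\lceil m/\nu\rceil$ elements $M_0,M_1,\dots$ of $\F_{2^\nu}$. For uniform independent $r,r'\in\F_{2^\nu}$, let $z(M)$ be the first $j$ bits of $r'\sum_lM_lr^l$. For all $M\ne M'$ and all $w$,
\begin{equation}
\Pr[z(M)+z(M')=w]\le2^{-j}+(1-2^{-j})\delta,
\end{equation}
where $\delta=m/(\nu2^\nu)$.
\end{lemma}

\begin{proof}
The polynomial $\sum_l(M_l+M'_l)r^l$ is nonzero and has degree below $m/\nu$, so it vanishes with probability at most $\delta$. Otherwise its product with $r'$ is uniform.
\end{proof}

The central object is a pair of hash functions of which Bob can evaluate only one secret combination. A \emph{split hash} with parameters $(u,k,\tau,\beta)$ has three parts. A uniform seed $S$ of $\ell_S$ bits determines maps $f:\{0,1\}^m\to\{0,1\}^u$ and $g:\{0,1\}^m\to\{0,1\}^k$. An independent uniform string $x$ of $\ell_x$ bits determines an $\F_2$-linear map $\Lambda:\{0,1\}^u\to\{0,1\}^k$. A hint $\Gamma$ of $\ell_\Gamma$ bits is computed from $(S,x)$. We require the following.

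\smallskip
\noindent(H1) The function $G(M)=g(M)+\Lambda f(M)$ can be evaluated from $(x,\Gamma)$.

\noindent(H2) For every $e$ with $|e|>\tau$, the string $\Lambda e$ is uniform over the choice of $x$.

\noindent(H3) Conditioned on any value of $(x,\Gamma)$, for all $M\neq M'$ and all $w$,
\begin{equation}
\Pr\big[\,|f(M)+f(M')+w|\le\tau\,\big]\le\beta .
\end{equation}

We also need an ordinary authentication hash $h$ on strings of $m+u+k$ bits. We take it from Lemma~\ref{lem:poly} with $j=k$ and $\nu=\nu_0=k+\lceil\log_2(m+u+k)\rceil$. The bound of the lemma is then at most
\begin{equation}
\gamma=(1+1/k)\,2^{-k}.
\end{equation}
All hash functions are reused and only their masks are renewed, as in Wegman--Carter authentication \cite{WC}. The protocol provides $T$ numbered slots, each for one document.

\emph{\textbf{Distribution stage:}} (1) Each pair of parties runs decoy-state MDI-QKD, applying error correction and privacy amplification once to its entire key pool. This gives keys $K_{AB}$, $K_{AC}$, $K_{BC}$ of lengths $\ell_{AB}$, $\ell_{AC}$, $\ell_{BC}$. A run between two honest parties is composably $\ek$-secure, where $\ek$ includes the correctness error $\epsilon_{\rm cor}$.

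(2) From $K_{AC}$, Alice and Charlie take $S$ and masks $a_i\in\{0,1\}^u$, $b_i\in\{0,1\}^k$ for $i=1,\dots,T$. From $K_{AB}$, Alice and Bob take the seed of $h$ and masks $d_i\in\{0,1\}^k$. From $K_{BC}$, Bob and Charlie take $x$.

(3) Charlie sends Bob the hint $\Gamma$ and all the strings $c_i=b_i+\Lambda a_i$, encrypted with a one-time pad from the rest of $K_{BC}$.

\emph{\textbf{Messaging stage:}} (4) To sign $M$ in an unused slot $i$, Alice sends Bob the packet $(i,M,\sigma,\rho,t)$, where
\begin{equation}
\begin{gathered}
\sigma=f(M)+a_i,\qquad\rho=g(M)+b_i,\\
t=h(M,\sigma,\rho)+d_i .
\end{gathered}
\end{equation}

(5) Bob ignores the packet if $t$ is wrong. Otherwise he accepts it if
\begin{equation}\label{eq:bob}
\rho+\Lambda\sigma=G(M)+c_i .
\end{equation}
If this test fails, he rejects the packet and accepts nothing further in this instance.

(6) At any later time, Bob forwards $(i,M,\sigma)$.

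(7) Charlie accepts if
\begin{equation}\label{eq:charlie}
|\sigma+f(M)+a_i|\le\tau .
\end{equation}

A \emph{forgery} occurs when an honest recipient accepts $(i,M)$ although the honest Alice has not signed $M$ in slot $i$. A \emph{repudiation} occurs when both recipients are honest and Bob accepts a packet that fails Charlie's test. The robustness error is the probability that a signature is rejected when everyone is honest and step (1) has not aborted.

\begin{theorem}\label{th:sec}
Let the adversary choose the documents adaptively, see all packets and verdicts, and submit at most $Q$ packets that Alice did not issue. Over all $T$ slots together,
\begin{align}
P(\text{Robust})&\le3\epsilon_{\rm cor},\\
P(\text{Repudiation})&\le2^{-k}+\ek,\\
P(\text{Forge})&\le Q\max\{\beta,\gamma\}+\ek .
\end{align}
The keys suffice for
\begin{equation}\label{eq:T}
T=\Big\lfloor\min\Big\{\tfrac{\ell_{AB}-2\nu_0}{k},\tfrac{\ell_{AC}-\ell_S}{u+k},\tfrac{\ell_{BC}-\ell_x-\ell_\Gamma}{k}\Big\}\Big\rfloor
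\end{equation}
slots, whenever this number is positive.
\end{theorem}

The proof is in Appendix A. The protocol has security level $\epsilon$ if the three bounds are at most $\epsilon$ for $Q=1$. This is the convention of one-time schemes, where attacking $Q$ signatures likewise multiplies the bound by $Q$. With $N$ pulse pairs per link, the signature rate is $R=T/N$ documents per pulse pair.

For the key lengths we use the finite-key theorem of Curty \textit{et al.} \cite{Curty}, omitting its nonnegative vacuum term. Suppose that a pool contains at least $n_1$ bits from single-photon pairs, with phase error rate at most $e_1\le1/2$, and that error correction reveals ${\rm leak}_{\rm EC}$ bits. Then one can extract
\begin{equation}\label{eq:ell}
\ell=\big\lfloor n_1[1-H_2(e_1)]-{\rm leak}_{\rm EC}-\Delta\big\rfloor
\end{equation}
bits, where $H_2$ is the binary entropy and
\begin{equation}
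\Delta=\log_2\frac8{\epsilon_{\rm cor}}+2\log_2\frac2{\epsilon'\hat\epsilon}+2\log_2\frac1{2\epsilon_{\rm PA}} .
\end{equation}
The parameter $\ek$ is a sum, with coefficients at most 4, of $\epsilon_{\rm cor}$, $\epsilon'$, $\hat\epsilon$, $\epsilon_{\rm PA}$ and the failure probabilities of the estimates. Statistical fluctuations thus enter Eq.~\eqref{eq:T} once per pool. It remains to construct a split hash.

\subsection{Signature model based on a linear seed}

The linear-seed (LS) model uses the known algebra of linear codes with arbitration \cite{Johansson,Taylor}, with Charlie as the arbiter. We claim no novelty for it.

Write $M$ as a vector in $\F_{2^k}^J$, where $J=\lceil m/k\rceil$. Let $S=(s,s')$ be two such vectors and let $x\in\F_{2^k}$. Set
\begin{equation}
\begin{aligned}
f(M)&=s\cdot M,& g(M)&=s'\cdot M,\\
\Lambda e&=xe,&\Gamma&=s'+xs .
\end{aligned}
\end{equation}
Then $G(M)=\Gamma\cdot M$, which is (H1). The product $xe$ is uniform for $e\ne0$, which is (H2) with $\tau=0$. Since $s'$ is uniform, $s$ remains uniform given $(x,\Gamma)$, and so does $s\cdot(M+M')$. Hence (H3) holds with $u=k$ and $\beta=2^{-k}$.

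A signature costs $(k,2k,k)$ bits on the links $(AB,AC,BC)$. The seed has $\ell_S=2Jk\ge2m$ bits, so this model signs nothing when $\ell_{AC}<2m$.

\subsection{Signature model based on punctured seeds}

The punctured-seed (PS) model replaces the long seed by groups of short ones, and Bob receives all but one seed in each group. Turning all-but-one seeds into a linear correlation over a small field is an idea of Roy \cite{Roy}, also used in Ref.~\cite{Baum}. Those works rely on pseudorandom generators and give computational security.

Here each seed selects a one-bit hash, so that no assumption is needed and a group adds only one bit to $\sigma$. A small field alone would let Alice corrupt one group with noticeable probability. We therefore let Charlie tolerate $\tau$ errors, in the spirit of the two thresholds of Refs.~\cite{GC,Amiri16}. Bob's checks are merged through a Vandermonde matrix into one short test that catches any heavier error.

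Let $q=2^\omega\ge u>\tau$ and $k=(\tau+1)\omega$. Fix distinct $\alpha_1,\dots,\alpha_u\in\F_q$ and put
\begin{equation}
v_j=(1,\alpha_j,\dots,\alpha_j^\tau)\in\F_q^{\tau+1}\cong\{0,1\}^k .
\end{equation}
For each $j\in\{1,\dots,u\}$ and $\xi\in\F_q$, the seed $S$ contains $2\nu$ independent bits $S_{j,\xi}$. They select a one-bit hash $z_{j,\xi}$ from Lemma~\ref{lem:poly}. Let $x=(x_1,\dots,x_u)\in\F_q^u$, and define
\begin{align}
f(M)&=\Big(\sum_{\xi}z_{j,\xi}(M)\Big)_{j=1}^u,\\
g(M)&=\sum_{j}\sum_{\xi}z_{j,\xi}(M)\,\xi\,v_j,\\
\Lambda e&=\sum_je_jx_jv_j,\\
\Gamma&=(S_{j,\xi}:\ \xi\ne x_j).
\end{align}

\begin{theorem}\label{th:ps}
(a) The PS model is a split hash with $\ell_S=2\nu uq$, $\ell_x=u\omega$, $\ell_\Gamma=2\nu u(q-1)$ and
\begin{equation}\label{eq:beta}
\beta=\Big(\frac{1+\delta}2\Big)^{u}\sum_{l=0}^\tau\binom ul,\qquad\delta=\frac m{\nu2^\nu}.
\end{equation}
(b) Let $\ek\le\epsilon/3$. For every $m$, the parameters can be chosen so that the security level is $\epsilon=2^{-\kappa}$ and, as $\kappa\to\infty$,
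\begin{equation}\label{eq:asym}
\begin{gathered}
k=\kappa+O(\log\kappa),\quad u=\kappa+O\Big(\frac{\kappa\log\log\kappa}{\log\kappa}\Big),\\
2\nu_0+\ell_S+\ell_x+\ell_\Gamma=O\big(\kappa^2\log(m\kappa)\big).
\end{gathered}
\end{equation}
The implied constants are absolute, and $u$ and $k$ do not depend on $m$.
\end{theorem}

\begin{proof}
(a) From the definitions,
\begin{equation}
G(M)=\sum_j\sum_\xi z_{j,\xi}(M)\,(\xi+x_j)\,v_j .
\end{equation}
The terms with $\xi=x_j$ vanish, and $\Gamma$ determines the others. This proves (H1).

If $|e|>\tau$, choose $\tau+1$ indices with $e_j=1$. Their vectors $v_j$ form a Vandermonde basis of $\F_q^{\tau+1}$, and their coefficients $x_j$ are uniform and independent. Hence $\Lambda e$ is uniform for every value of the remaining $x_j$. This proves (H2).

Given $(x,\Gamma)$, bit $j$ of $f(M)+f(M')+w$ is a constant plus $z_{j,x_j}(M)+z_{j,x_j}(M')$. The $u$ missing seeds are uniform and independent. By Lemma~\ref{lem:poly}, each $u$-bit pattern therefore has probability at most $[(1+\delta)/2]^u$. Summing over the patterns of weight at most $\tau$ proves (H3).

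(b) Put $\kappa_0=\lceil\kappa\rceil+2$ and choose
\begin{equation}
\begin{aligned}
\omega&=\max\{10,\lceil\log_2(2\kappa_0)\rceil\},&\tau&=\lceil\kappa_0/\omega\rceil-1,\\
u&=\Big\lceil\frac{\kappa_0}{1-H_2(1/\omega)}\Big\rceil,&\nu&=\lceil\log_2(mu)\rceil .
\end{aligned}
\end{equation}
Since $H_2(1/10)<1/2$, we have $\tau<\kappa_0\le u\le2\kappa_0\le q$. Also $\tau/u\le1/\omega$, so the sum in Eq.~\eqref{eq:beta} is at most $2^{uH_2(1/\omega)}\le2^{u-\kappa_0}$. Moreover $\delta\le1/(\nu u)$ and $\nu\ge2$, so $(1+\delta)^u\le e^{1/2}<2$. Thus $\beta\le2^{1-\kappa_0}\le\epsilon/2$. From $\kappa_0\le k<\kappa_0+\omega$ we get $2^{-k}\le\gamma\le\epsilon/2$, and Theorem~\ref{th:sec} gives the security level. Equation~\eqref{eq:asym} follows from $H_2(1/\omega)=O(\omega^{-1}\log\omega)$ and $q=O(\kappa)$.
\end{proof}

\subsection{Upper bound on the signature rate}

We call a scheme \emph{key-based and offline} if it has the following form. The parties start with independent uniform pairwise keys and unlimited private randomness. They may hold any finite authenticated public discussion, free of charge. This includes private messages sent under one-time pads. Alice then signs $T$ documents in turn, each by one public packet. Bob computes his verdict, and the data he forwards, from his own view. Charlie computes his verdict from his view of the distribution stage and the forwarded data.

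\begin{theorem}\label{th:conv}
Consider a key-based offline scheme for documents of $m\ge1$ bits. Suppose that each honest signature is accepted by both recipients with probability at least $1-\er\ge1/2$. Suppose also that repudiation, and forging by either recipient in a single attempt, succeed with probability at most $\epsilon\le1/4$. Define
\begin{equation}
\lambda(p)=(1-\er)\log_2(1/p)-H_2(\er).
\end{equation}
Then
\begin{equation}\label{eq:conv}
\begin{gathered}
\ell_{AB}\ge T\lambda(\epsilon),\qquad\ell_{BC}\ge T\lambda(2\epsilon),\\
\ell_{AC}\ge T[\lambda(\epsilon)+\lambda(2\epsilon)] .
\end{gathered}
\end{equation}
\end{theorem}

The proof, in Appendix B, uses Maurer's hypothesis-testing method \cite{Maurer00} and the fact that public discussion cannot increase conditional mutual information \cite{Maurer93}. Earlier bounds for codes with arbitration \cite{Johansson,OK} concern the encoding rules that each party holds after setup. Theorem~\ref{th:conv} bounds what each QKD link must supply, whatever setup protocol is used.

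Theorems~\ref{th:sec}--\ref{th:conv} determine the largest possible number of signatures:
\begin{equation}\label{eq:cap}
T_{\max}=(1+o(1))\,\frac{\min\{\ell_{AB},\ \ell_{AC}/2,\ \ell_{BC}\}}{\log_2(1/\epsilon)} .
\end{equation}
Here $\epsilon,\er\to0$, and the three key lengths grow faster than $\kappa^2\log(m\kappa)$. The PS model attains Eq.~\eqref{eq:cap} throughout this range. The LS model attains it only for keys much longer than the document.

\section{Comparison}

\subsection{Single-bit MDI-QDS}

We first compare with Ref.~\cite{Zhu}, using the same data and the same estimators. We take the validity of those estimators as given, since both sides of the comparison rest on them. Alice's two links are assumed to have equal statistics, each with a pool of $n$ bits.

For a random block of $y$ bits, Ref.~\cite{Zhu} gives an upper bound $E(y)$ on the bit error rate and bounds $n_1(y)$, $e_1(y)$ on the single-photon quantities. They are restated in Appendix C. Put $\eta(y)=n_1(y)[1-H_2(e_1(y))]/y$. The SMB1-PE and SMB2-PE models sign $n_{\rm bits}=n/(2L)$ bits, where $L$ must satisfy
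\begin{equation}\label{eq:zhu}
\begin{gathered}
H_2(p_E)=\eta(L/2),\qquad\bar E=E(L/2)<p_E\le\tfrac12,\\
2\exp[-(p_E-\bar E)^2L/36]\le\epsilon .
\end{gathered}
\end{equation}
The last condition is their repudiation bound, with thresholds separated by $(p_E-\bar E)/3$.

We instead evaluate the estimators at $y=n$ and use Eq.~\eqref{eq:ell}. By error correction at the Shannon limit we mean
\begin{equation}
{\rm leak}_{\rm EC}=\lceil nH_2(E(n))+\log_2(1/\epsilon_{\rm EC})\rceil .
\end{equation}
A random linear hash of this length identifies the error pattern among at most $2^{nH_2(E(n))}$ candidates, except with probability $\epsilon_{\rm EC}$. Let $\Delta'=\Delta+\log_2(1/\epsilon_{\rm EC})+2$.

\begin{theorem}\label{th:gain}
Suppose that SMB1-PE or SMB2-PE signs $n_{\rm bits}\ge1$ bits at level $\epsilon$. With error correction at the Shannon limit, the same pool gives a key of length
\begin{equation}\label{eq:gain}
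\ell\ge144\,\chi\,n_{\rm bits}\log_2(2/\epsilon)-\Delta',
\end{equation}
where
\begin{equation}
\chi=1+\frac{\ln[(1-p_E)/p_E]}{2(p_E-\bar E)}\ge1 .
\end{equation}
\end{theorem}

The proof is in Appendix C. Take $\epsilon=10^{-5}$ as in Ref.~\cite{Zhu}, and set every auxiliary failure probability to $10^{-12}$. Then $\Delta'<324$ and $\ek<10^{-6}$. For one-bit documents, the LS model with $k=17$ has $\gamma<8.1\times10^{-6}$ and reaches this level. It gives $T=\lfloor\ell/34\rfloor-1$, so
\begin{equation}\label{eq:62}
T\ge74\,\chi\,n_{\rm bits}-12\ge62\,n_{\rm bits}.
\end{equation}
The coefficient $74\chi$ exceeds 330 when $p_E\le0.2$, and 880 when $p_E\le0.1$.

The other two links do not limit this count. The link $AB$ needs $17T+46\le\ell$ bits. The link $BC$ needs $17T+34\le n$ bits, whereas the symmetrization step of the single-bit protocol exchanges $n$ bits that must be hidden from Alice \cite{Amiri16,Puthoor}.

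If a practical code multiplies the entropy term of ${\rm leak}_{\rm EC}$ by $f_{\rm EC}>1$, the same proof multiplies the first term of Eq.~\eqref{eq:gain} by
\begin{equation}
\frac{H_2(p_E)-f_{\rm EC}H_2(\bar E)}{H_2(p_E)-H_2(\bar E)},
\end{equation}
provided this ratio is positive. With such a code we claim no gain in the region near the cutoff distance where the ratio is small or negative.

\subsection{Hash-based QDS}

\begin{table*}[t]
\caption{Secret bits used at security level $10^{-10}$, evaluated from the closed formulas in the text. The initial cost is for the link $AC$, where it is largest. The last column assumes $10^7$ secret bits on each link. ``Auth.'' denotes the key that OTUH needs for an authenticated exchange in both directions. Authenticating Bob's forwarded packet in the LS or PS model would add $k$ bits on the link $BC$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{clcccccc}
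 & & &\multicolumn{3}{c}{Bits per signature}& & \\
$m$&Scheme&Offline&$AB$&$AC$&$BC$&Initial cost&Signatures\\ \hline
$10^6$&OTUH, Toeplitz hashing \cite{Yin}&no&165&165&auth.&0&$60\,606$\\
&OTUH, division hashing \cite{Li}&no&$\ge102$&$\ge102$&auth.&0&$\le98\,039$\\
&LS model&yes&34&68&34&$2\,000\,016$&$117\,646$\\
&PS model&yes&35&87&35&$306\,176$&$111\,423$\\ \hline
$10^{10}$&OTUH, Toeplitz hashing \cite{Yin}&no&204&204&auth.&0&$49\,019$\\
&OTUH, division hashing \cite{Li}&no&$\ge128$&$\ge128$&auth.&0&$\le78\,125$\\
&LS model&yes&34&68&34&$\ge2\times10^{10}$&0\\
&PS model&yes&35&87&35&$479\,232$&$109\,434$
\end{tabular}
\end{ruledtabular}
\end{table*}

OTUH with Toeplitz hashing uses $3n'$ bits on each of Alice's links and has forging bound $m2^{1-n'}$ \cite{Yin,Grasselli}. Division hashing uses two strings per link and has bound $m2^{-2-n'}$, where $n'$ is the min-entropy of one string \cite{Li}. Counting min-entropy in this way also covers the versions that omit privacy amplification.

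Table~\ref{tab} evaluates these costs at $\epsilon=10^{-10}$. For our protocol we take $\ek=10^{-11}$. The LS model uses $k=34$. The PS model uses $q=128$, $\tau=4$, $u=52$ and $k=35$, with $\nu=23$ for $m=10^6$ and $\nu=36$ for $m=10^{10}$. In both cases $\delta<0.0052$, and Eq.~\eqref{eq:beta} gives
\begin{equation}
\beta\le294\,204\times2^{-52}\times e^{0.2704}<8.6\times10^{-11}.
\end{equation}

For $m=10^{10}$, a PS signature uses 122 bits on Alice's two links together, against at least 256 for division hashing and 408 for Toeplitz hashing. The load on these links is unequal. If Alice addresses half of her documents to each recipient, using two instances, the count in the last row rises to about $1.56\times10^5$.

The saving has two costs. First, the initial key must be recovered. On the link $AC$, the PS model overtakes division hashing within $2.1\times10^4$ signatures for $m=10^6$, and within $1.2\times10^4$ for $m=10^{10}$. Second, each party evaluates the polynomial of the document at up to $uq=6656$ points, which takes more computation than a single hash.

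If Bob may consult Charlie before accepting, as in OTUH, Theorem~\ref{th:conv} does not apply. Three ordinary Wegman--Carter tags, one from Alice to each recipient and one on Charlie's verdict, then use about $\kappa$ bits per link. Compared with that arrangement, offline verification costs $\kappa$ more bits on one link.

Theorem~\ref{th:conv} also does not cover protocols that sign with uncorrected raw keys. One such scheme, based on likely bit strings, reports large gains \cite{Qin}, but we do not use its figures as a benchmark. It spends $3n'$ raw bits per link and bounds the forger's guessing probability by $2^{-n'\eta}$, where $\eta$ is the min-entropy per raw bit. This counts only an exact guess of Charlie's data. At link error rate $E$, however, Charlie accepts a signature computed from any guess within relative distance $2E$. Multiplying the bound by the volume of this ball raises the cost to about $3\kappa/[\eta-H_2(2E)]$ raw bits per signature. Ours is about $(u+k)/[\eta-H_2(E)]$ on the busiest link. The second variant in Ref.~\cite{Qin} requires a further message from Alice at verification time.

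\section{Conclusion}

We have given an MDI-QDS protocol for long documents with offline verification and an explicit finite-size rate. Its cost per signature does not depend on the document length, and its initial cost depends on that length only logarithmically. The leading costs $(\kappa,2\kappa,\kappa)$ cannot be lowered on any link by a key-based offline scheme. Since only composable keys are used, the results carry over to other QKD protocols and benefit from any sharper finite-key bound. It remains open whether the $o(\kappa)$ excess in $u$ can be removed while keeping the seed short, and what the optimal costs are for more than two recipients.

\section*{APPENDIX A: SECURITY OF THE PROTOCOL}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We prove Theorem~\ref{th:sec}. Equation~\eqref{eq:T} counts the bits taken in steps (2) and (3). For any packet, define
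\begin{equation}
e=\sigma+f(M)+a_i,\qquad e'=\rho+g(M)+b_i,
\end{equation}
using Charlie's copy of $K_{AC}$. Suppose that both recipients are honest and hold the same $K_{BC}$. By (H1), Bob's test \eqref{eq:bob} then reads $e'=\Lambda e$, and Charlie's test \eqref{eq:charlie} reads $|e|\le\tau$.

\emph{Robustness.} Except with probability $3\epsilon_{\rm cor}$, the two copies of each key agree. An honest packet then has a correct tag and $e=e'=0$, so both recipients accept it.

In each attack below, we replace the key of the two honest parties by an ideal one. This changes any probability by at most $\ek$. We give the adversary the honest parties' copies of the other two keys, whose distribution may be arbitrary. Those keys and the adversary's quantum system are independent of the ideal key. All later communication is classical, so they act only as random coins, which we fix.

\emph{Repudiation.} Here $K_{BC}$ is ideal, so the ciphertext of step (3) is independent of $x$. Given a packet, the tag check, the forwarded triple and Charlie's verdict do not involve $x$. Alice therefore learns about $x$ only through the outcomes of test \eqref{eq:bob}.

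Consider the fictitious run in which every such test is declared passed. Its sequence of packets does not depend on $x$. The real run coincides with it until a test fails, after which Bob accepts nothing. If no tested packet of the fictitious run has $|e|>\tau$, repudiation is impossible. Otherwise let $(e,e')$ belong to the first such packet. Repudiation requires $e'=\Lambda e$ for this fixed pair, which has probability $2^{-k}$ by (H2).

\emph{Forging by Bob.} Here $K_{AC}$ is ideal, and Bob knows $x$, $\Gamma$ and all $c_i$. Because the $b_i$ are uniform, the $c_i$ are jointly independent of $(S,a_1,\dots,a_T)$. When Alice signs $M_i$ in slot $i$, the only new information is $\sigma_i=f(M_i)+a_i$. Indeed, Bob can compute $\rho_i=\Lambda\sigma_i+G(M_i)+c_i$ and then $t_i$. He can also predict the verdict on any triple $(i,M_i,\sigma')$, which passes exactly when $|\sigma'+\sigma_i|\le\tau$.

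Call every other submitted triple an attempt. Modify the experiment so that Charlie rejects all attempts. The two experiments coincide until the first attempt that satisfies Eq.~\eqref{eq:charlie}, so it suffices to bound the probability of such an attempt in the modified one.

There each $a_i$ is used at most once, as a one-time pad. By induction over the signatures, given Bob's view at any time, $S$ has the distribution it has given $(x,\Gamma)$. The masks $a_i$ of unused slots remain uniform and independent of $S$. An attempt $(i,M',\sigma')$ in a used slot has $M'\ne M_i$, and it satisfies Eq.~\eqref{eq:charlie} exactly when
\begin{equation}
|f(M')+f(M_i)+\sigma'+\sigma_i|\le\tau .
\end{equation}
By (H3) this has probability at most $\beta$. In an unused slot the probability is $2^{-u}\sum_{l\le\tau}\binom ul$. Averaging (H3) over $w$ shows that this too is at most $\beta$. A union bound gives $Q\beta$.

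\emph{Forging by Charlie.} Here $K_{AB}$ is ideal. Call a packet an attempt if Alice did not issue its part $(i,M,\sigma,\rho)$. A forgery requires an attempt with a correct tag. Charlie can predict Bob's reaction to every other packet, since he has seen its correct tag and knows all the data in test \eqref{eq:bob}.

Modify the experiment so that Bob ignores all attempts. The masks $d_i$ then hide the seed of $h$ perfectly. An attempt has a correct tag with probability at most $\gamma$ in a used slot, by Lemma~\ref{lem:poly}, and with probability $2^{-k}$ in an unused slot. The experiments coincide until the first such attempt, so a union bound gives $Q\gamma$. \hfill$\square$

\section*{APPENDIX B: PROOF OF THE UPPER BOUND}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

We prove Theorem~\ref{th:conv}. Let $A$, $B$, $C$ denote the initial data of the three parties, each consisting of two keys and private randomness. Fix documents $M_1,\dots,M_T$ and consider the honest run. Let $\mathsf s_i$ be Alice's $i$th packet. Let $\Pi_i$ consist of the public discussion and $\mathsf s_1,\dots,\mathsf s_{i-1}$. We need two facts.

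\emph{Testing.} Let $\mathsf s'$ be drawn from the conditional distribution of $\mathsf s_i$ given a variable $W$, using fresh randomness. For any variable $Y$ of the honest run, the relative entropy between the laws of $(\mathsf s_i,Y,W)$ and $(\mathsf s',Y,W)$ is $I(\mathsf s_i;Y|W)$. Suppose that an event has probability $p_0\ge1-\er$ under the first law and at most $p$ under the second. Data processing gives
\begin{equation}\label{eq:test}
I(\mathsf s_i;Y|W)\ge p_0\log_2(1/p)-H_2(p_0)\ge\lambda(p).
\end{equation}

\emph{Budget.} If a message $\mu$ is a function of $(X,W)$, the chain rule gives
\begin{equation}
I(X;Y|W)=I(\mu;Y|W)+I(X;Y|W,\mu).
\end{equation}
The symmetric identity holds if $\mu$ is a function of $(Y,W)$. Now let $X$ contain $A$, and let each of $B$ and $C$ be contained in $X$, $Y$ or $W$. Apply these identities to the messages of the public discussion and then to the packets, adding each message to the conditioning in turn. Dropping nonnegative terms leaves
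\begin{equation}\label{eq:budget}
\sum_{i=1}^TI(\mathsf s_i;Y|W,\Pi_i)\le I(X;Y|W).
\end{equation}

We use three attacks. In each, the dishonest party behaves honestly before slot $i$ and makes one attempt there. A forger lets Alice sign a document other than $M_i$ in that slot and discards her packet, so that acceptance of $M_i$ is a forgery.

First, Bob draws $\mathsf s'$ given $(B,\Pi_i)$ and processes it as if it came from Alice. Charlie accepts $M_i$ with probability at most $\epsilon$. By Eq.~\eqref{eq:test},
\begin{equation}\label{eq:a}
I(\mathsf s_i;C|B,\Pi_i)\ge\lambda(\epsilon).
\end{equation}

Second, Charlie draws $\mathsf s'$ given $(C,\Pi_i)$ and sends it to Bob. In the same way,
\begin{equation}\label{eq:b}
I(\mathsf s_i;B|C,\Pi_i)\ge\lambda(\epsilon).
\end{equation}

Third, let $\mathsf s'$ be drawn given $(K_{AB},\Pi_i)$. Either Alice or Bob can do this, and the joint law of $(\mathsf s',B,C,\Pi_i)$ is the same in both cases. Since Alice can do it, the probability that Bob accepts $M_i$ and Charlie does not is at most $\epsilon$. Since Bob can do it, the probability that Charlie accepts $M_i$ is at most $\epsilon$. Hence Bob accepts $M_i$ with probability at most $2\epsilon$, and
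\begin{equation}\label{eq:c}
I(\mathsf s_i;B|K_{AB},\Pi_i)\ge\lambda(2\epsilon).
\end{equation}
As $B$ contains $K_{AB}$, adding Eqs.~\eqref{eq:a} and \eqref{eq:c} gives
\begin{equation}\label{eq:d}
I(\mathsf s_i;B,C|K_{AB},\Pi_i)\ge\lambda(\epsilon)+\lambda(2\epsilon).
\end{equation}

Finally, the independence of the keys gives
\begin{equation}
\begin{gathered}
I(A;B|C)=\ell_{AB},\qquad I(A,C;B|K_{AB})=\ell_{BC},\\
I(A;B,C|K_{AB})=\ell_{AC}.
\end{gathered}
\end{equation}
Use these three choices of $(X,Y,W)$ in Eq.~\eqref{eq:budget}, together with Eqs.~\eqref{eq:b}, \eqref{eq:c} and \eqref{eq:d}, respectively. This proves Eq.~\eqref{eq:conv}. \hfill$\square$

\section*{APPENDIX C: ESTIMATION OF THE FINITE-SIZE GAIN}
\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}

We prove Theorem~\ref{th:gain}. Let $n_Z\ge n$ be the number of signal events in the $Z$ basis. Let $n_{Z,1}$ and $e_{Z,1}$ be the decoy-state bounds on their single-photon count and phase error rate. SMB1-PE and SMB2-PE differ only in how these bounds are obtained. Let $E_{\rm test}$ be the error rate of $n_{\rm test}$ test bits.

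Equations (3), (12) and (13) of Ref.~\cite{Zhu}, which rest on Serfling's inequality \cite{Serfling}, read as follows for block size $y$:
\begin{align}
E(y)&=E_{\rm test}+\sqrt{\Big(1+\frac1y\Big)\Big(\frac1y+\frac1{n_{\rm test}}\Big)\frac{\ln\epsilon_{\rm PE}^{-1}}2},\\
\frac{n_1(y)}y&=\frac{n_{Z,1}}{n_Z}-\sqrt{\frac{(n_Z-y+1)\ln\epsilon_{\rm SF}^{-1}}{2n_Zy}},\\
e_1(y)&=e_{Z,1}+\sqrt{\frac{(n_{Z,1}-n_1(y)+1)\ln\epsilon_{\rm SF}^{-1}}{2n_{Z,1}\,n_1(y)}} .
\end{align}
Here $\epsilon_{\rm PE}$ and $\epsilon_{\rm SF}$ are failure probabilities. Signing requires $n_1(L/2)>0$ and $e_1(L/2)<1/2$.

For $L/2\le y\le n$, the function $E(y)$ decreases and $n_1(y)/y$ increases. Hence $n_1(y)$ increases, $e_1(y)$ decreases, and $\eta(y)$ increases. Since $n=2Ln_{\rm bits}\ge L/2$, we obtain $\eta(n)\ge H_2(p_E)$ and $E(n)\le\bar E$. Equation~\eqref{eq:ell} then gives
\begin{equation}\label{eq:c1}
\ell\ge n[H_2(p_E)-H_2(\bar E)]-\Delta' .
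\end{equation}

Put $D=p_E-\bar E$. Because $H_2''\le-4/\ln2$, Taylor expansion about $p_E$ gives
\begin{equation}\label{eq:c2}
\begin{aligned}
H_2(p_E)-H_2(\bar E)&\ge D\log_2\frac{1-p_E}{p_E}+\frac{2D^2}{\ln2}\\
&=\frac{2\chi D^2}{\ln2}.
\end{aligned}
\end{equation}
The last condition in Eq.~\eqref{eq:zhu} gives
\begin{equation}\label{eq:c3}
n=2Ln_{\rm bits}\ge72\,n_{\rm bits}\ln(2/\epsilon)/D^2 .
\end{equation}
Inserting Eqs.~\eqref{eq:c2} and \eqref{eq:c3} into Eq.~\eqref{eq:c1} proves Eq.~\eqref{eq:gain}. \hfill$\square$

\end{document}
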